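\documentclass[aps,prd,eqsecnum,preprint,tightenlines,nofootinbib]{revtex4-1}
\usepackage{amsmath,latexsym}

\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\ub}[1]{\underline{#1}}
\newcommand{\Pminus}{{\cal P}^-}
\newcommand{\dd}[1]{[\![#1]\!]}
\newcommand{\sumint}{\sum_{jl}\eta_j\eta_l\xi_l\int_0^1 dy}

\begin{document}

\title{Exact gauge-parameter independence \\
of nonperturbative calculations in light-front QED}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Nonperturbative calculations in Pauli--Villars-regulated light-front QED
have been found independent of the covariant gauge parameter only at
leading order in $\alpha$. We show how to make the independence exact.
The Gupta--Bleuler condition for the null combination of photon fields
contains no fermion operators and can be solved before Fock space is
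truncated. The eigenvalue problem is then the same in every covariant
gauge, for any truncation, any coupling, and finite regulator masses,
and it coincides with the Landau-gauge problem. Short of discarding the
scalar photons, no other restriction on their flavors has this property.
For the dressed electron with at most one photon, we also obtain exact
independence with no projection. All regulator masses can be sent to
infinity along a path on which the bare and dressed masses agree, and
the anomalous moment then tends to a finite value that is the same in
every covariant gauge, to all orders in $\alpha$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

An approximation to a gauge theory makes a definite prediction only if
the answer does not vary with the gauge parameter. For light-front
Hamiltonian methods~\cite{Reviews}, the question was first examined by
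Chabysheva and Hiller~\cite{CH}. They quantized QED in a covariant gauge
with arbitrary parameter $\zeta$, regulated it with Pauli--Villars (PV)
fields~\cite{PV}, and solved for the dressed electron with at most one
photon. Their anomalous moment is independent of $\zeta$ at order
$\alpha$ when the PV electron is infinitely heavy. Beyond that it depends
on $\zeta$, for two reasons: Fock space is truncated, and the regulated
current changes fermion flavor and is not conserved. In addition, the
normalization of their state diverges with the PV-photon mass, as it does
in the earlier Feynman-gauge calculation of \cite{BFHMPP}, so that this
mass has to be kept finite.

Related work has addressed these difficulties separately. The light-front
coupled-cluster (LFCC) method~\cite{LFCC} avoids a cutoff on particle
number. In its application to QED~\cite{LFCCQED}, the eigenstate is
projected onto transverse photons after it has been computed, and the
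moment is evaluated at order $\alpha$. A PV Lagrangian with BRST invariance
is constructed in \cite{BRST}; it needs additional fields, and the gauge
dependence due to truncation is left open there. Sector-dependent
renormalization~\cite{KMS} enforces the Ward identity for the charge by
letting the bare parameters vary from one Fock sector to the next. Basis
light-front calculations of the moment~\cite{BLFQ} use light-cone gauge.
We know of no construction that makes the truncated light-front eigenvalue
problem exactly independent of $\zeta$ at every level of truncation.

We give one here, for the Hamiltonian of \cite{CH} as it stands. The
fermions couple to a single null combination $A_\mu$ of the physical and
PV photons. Because this field is null, its Gupta--Bleuler
condition~\cite{GB} does not involve the charge density and only restricts
the flavor of the scalar photons. We impose the condition first and
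truncate afterward. The parameter $\zeta$ then drops out of every matrix
element of the Hamiltonian. This holds for any number of photons and
pairs, in any charge sector, and at finite PV masses.

The common result is that of Landau gauge. This parallels a known property
of the untruncated theory, that the covariantly dressed electron field has
Landau-gauge Green functions in every covariant gauge~\cite{LM}. Choi has
recently given a proof to all orders of perturbation theory~\cite{Choi}.
That proof is a change of variables in the full path integral and requires
a conserved current, so it does not apply to the present problem. That a
truncation singles out a gauge is also familiar from cavity
QED~\cite{StokesNazir}.

We then return to the one-photon calculation of \cite{CH}, with all four
polarizations kept. At finite PV masses it cannot be exactly gauge
independent. We show that it becomes so, to all orders in $\alpha$, when
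the PV masses go to infinity along a suitable path. The normalization stays
finite on this path, no sector-dependent parameters are used, and the limit
equals that of the projected problem.

Our conventions are those of \cite{CH}, with $p^\pm=E\pm p_z$,
$\ub{p}=(p^+,\vec p_\perp)$, and
$a\cdot b=\frac12(a^+b^-+a^-b^+)-\vec a_\perp\cdot\vec b_\perp$.
We abbreviate
\be
s\equiv 1/\zeta, \qquad \eta_l\equiv(-1)^l,
\ee
so that $s=1$ is Feynman gauge and $s=0$ is Landau gauge.

Section~\ref{sec:general} treats an arbitrary truncation.
Section~\ref{sec:electron} treats the dressed electron and its moment, and
Sec.~\ref{sec:summary} collects the results and their limitations. The
integrals are evaluated in three Appendices.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Light-front QED with the gauge condition imposed}
\label{sec:general}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

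\subsection{Hamiltonian}

The regulated Lagrangian is
\bea
{\cal L}&=&\sum_{l=0}^2\eta_l\left[-\frac14F_l^2+\frac12\mu_l^2A_l^2
   -\frac{\zeta}{2}(\partial\cdot A_l)^2\right] \\
&&+\sum_i\eta_i\bar\psi_i(i\gamma\cdot\partial-m_i)\psi_i
   -e\bar\psi\gamma^\mu\psi A_\mu , \nonumber
\eea
where $A=\sum_l\sqrt{\xi_l}A_l$ and $\psi=\sum_i\sqrt{\beta_i}\psi_i$.
The physical fields have index zero and $\xi_0=\beta_0=1$. Both
combinations are null:
\be \label{eq:null}
\sum_l\eta_l\xi_l=0,\qquad \sum_i\eta_i\beta_i=0.
\ee
We take $0<\mu_0<\mu_1<\mu_2$ and assume that
\be \label{eq:mustar}
\frac{1}{\mu_*^2}\equiv\sum_l\frac{\eta_l\xi_l}{\mu_l^2}>0,
\ee
which is true whenever $\mu_1^2>\xi_1\mu_0^2$.

The light-front Hamiltonian derived in \cite{CH} has the form
\bea \label{eq:H}
\Pminus&=&\Pminus_f+\sum_{l\lambda}\int d\ub{k}\,\eta_l\epsilon^\lambda
 \frac{k_\perp^2+\mu_{l\lambda}^2}{k^+}\,
 a_{l\lambda}^\dagger(\ub{k}) a_{l\lambda}(\ub{k}) \\
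&&+\sum_{l\lambda}\sqrt{\xi_l}\int d\ub{k}
 \left[a_{l\lambda}^\dagger(\ub{k})\,e_l^{(\lambda)}(\ub{k})\cdot{\cal J}(\ub{k})
 +{\rm H.c.}\right]. \nonumber
\eea
Here $\Pminus_f$ is the free fermion term,
$\epsilon^\lambda=(-1,1,1,1)$, and
\be
[a_{l\lambda}(\ub{k}),a_{l'\lambda'}^\dagger(\ub{k}')]
=\eta_l\epsilon^\lambda\delta_{ll'}\delta_{\lambda\lambda'}\delta(\ub{k}-\ub{k}').
\ee
The operator ${\cal J}^\mu(\ub{k})$ is proportional to a Fourier component
of $e\bar\psi\gamma^\mu\psi$, built from free fermion fields. It may include
the pair terms of \cite{VacPol}. It does not depend on $s$, $l$, or $\lambda$.

The vector photons, $\lambda=1,2,3$, have $\mu_{l\lambda}^2=\mu_l^2$ and the
polarization sum $-g^{\mu\nu}+k^\mu k^\nu/\mu_l^2$. The scalar photon,
$\lambda=0$, has $\mu_{l0}^2=s\mu_l^2$ and $e_l^{(0)}=\tilde k/\mu_l$, where
$\ub{\tilde k}=\ub{k}$ and $\tilde k^2=s\mu_l^2$. If $\hat k$ is the
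lightlike vector with $\ub{\hat k}=\ub{k}$, then
\be
e_l^{(0)}\cdot{\cal J}=\frac{\hat k\cdot{\cal J}}{\mu_l}
  +\frac{s\mu_l}{2k^+}{\cal J}^+ .
\ee
The scalar photons therefore enter the interaction through just two
combinations of flavors,
\be \label{eq:cB}
c(\ub{k})=\mu_*\sum_l\frac{\sqrt{\xi_l}}{\mu_l}a_{l0}(\ub{k}),\qquad
B(\ub{k})=\sum_l\sqrt{\xi_l}\,\mu_l\,a_{l0}(\ub{k}).
\ee
By (\ref{eq:mustar}) and (\ref{eq:null}), these satisfy
\be \label{eq:comm}
[c(\ub{k}),c^\dagger(\ub{k}')]=-\delta(\ub{k}-\ub{k}'),\qquad
[B(\ub{k}),c^\dagger(\ub{k}')]=0 .
\ee
The Hamiltonian is linear in $s$:
\bea
\Pminus&=&\Pminus_L+sG, \\
G&=&\int\frac{d\ub{k}}{k^+}\left[-\sum_l\eta_l\mu_l^2a_{l0}^\dagger a_{l0}
 +\frac12\left(B^\dagger{\cal J}^+ +{\cal J}^{+\dagger}B\right)\right].
 \label{eq:G}
\eea
The operator $\Pminus_L$ is the Landau-gauge Hamiltonian. Its terms
containing scalar photons are
\be \label{eq:HLscalar}
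\int d\ub{k}\left[-\frac{k_\perp^2}{k^+}\sum_l\eta_l a_{l0}^\dagger a_{l0}
 +\frac{1}{\mu_*}\left(c^\dagger\,\hat k\cdot{\cal J}+{\rm H.c.}\right)\right].
\ee

\subsection{Gauge condition}

We need $\partial\cdot A$ for the interacting field at $x^+=0$. The only
time derivative in it is $\partial_+A^+=\frac{i}{2}[\Pminus,A^+]$. For
flavor $l$, the interaction contributes to this commutator a term
proportional to $\eta_l\sqrt{\xi_l}$ times
\be
\sum_\lambda\epsilon^\lambda e_l^{(\lambda)+}\,e_l^{(\lambda)}\cdot{\cal J}
=-{\cal J}^+ +\frac{k^+}{\mu_l^2}(k-\tilde k)\cdot{\cal J}
=-\frac{1+s}{2}{\cal J}^+ .
\ee
The gauge condition for a single flavor thus contains the charge density.
It ties each Fock sector to the next, which is why it conflicts with a
truncation. In the null field $A$, however, this term is multiplied by
$\sum_l\eta_l\xi_l=0$. What remains is the free-field expression
\be
\partial\cdot A=-is\int\frac{d\ub{k}}{\sqrt{16\pi^3k^+}}
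 \left[B(\ub{k})e^{-i\ub{k}\cdot\ub{x}}-B^\dagger(\ub{k})e^{i\ub{k}\cdot\ub{x}}\right].
\ee
For every finite $\zeta$, the Gupta--Bleuler condition for $A$ is therefore
\be \label{eq:GB}
B(\ub{k})|\psi\rangle=0 .
\ee

Let ${\cal F}$ be the Fock space generated by the fermions, by the vector
photons of all three flavors, and by $c^\dagger$. By (\ref{eq:comm}), every
state in ${\cal F}$ satisfies (\ref{eq:GB}).

The other solutions of (\ref{eq:GB}) contain scalar photons of the flavor
$f^\dagger$ that commutes with both $B$ and $c$. These photons are neither
emitted nor absorbed. The mass term in $G$ does not connect $f^\dagger$ with
$c^\dagger$, because its commutator with $c^\dagger$ is proportional to
$B^\dagger$. Among the solutions of (\ref{eq:GB}) they are free spectators,
and we omit them.

\subsection{Projected eigenvalue problem}

On ${\cal F}$ we have
\be
a_{l0}=\eta_l\sqrt{\xi_l}\,\frac{\mu_*}{\mu_l}\,c ,
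\ee
because both sides annihilate the vacuum and have the same commutators with
the creation operators that generate ${\cal F}$. It follows that, on ${\cal F}$,
\be
\sum_l\eta_la_{l0}^\dagger a_{l0}=c^\dagger c,\qquad
\sum_l\eta_l\mu_l^2a_{l0}^\dagger a_{l0}=\mu_*B^\dagger c .
\ee
The first relation and (\ref{eq:HLscalar}) show that $\Pminus_L$ maps
${\cal F}$ into itself. The second, with (\ref{eq:G}) and (\ref{eq:GB}), gives
\be \label{eq:GonF}
G|\psi\rangle=\int\frac{d\ub{k}}{k^+}\,B^\dagger
 \left(\frac12{\cal J}^+-\mu_*c\right)|\psi\rangle,
 \qquad |\psi\rangle\in{\cal F}.
\ee
The factor $B^\dagger$ annihilates every bra from ${\cal F}$. Hence
\be \label{eq:main}
\langle\phi|\Pminus|\psi\rangle=\langle\phi|\Pminus_L|\psi\rangle
\qquad\mbox{for all } |\phi\rangle,|\psi\rangle\in{\cal F}
\mbox{ and all } \zeta .
\ee
The cancellation takes place in the flavor sum at each photon momentum,
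before any integration. Current conservation was not used.

Now let ${\cal V}$ be any subspace of ${\cal F}$ chosen without reference
to $\zeta$. It can be defined by limits on the numbers of photons and pairs,
by momentum cutoffs, or by a finite set of basis functions. At
$\vec P_\perp=0$, the truncated problem is to find $M$ and
$|\psi\rangle\in{\cal V}$ such that
\be \label{eq:Galerkin}
\langle\phi|\left(P^+\Pminus-M^2\right)|\psi\rangle=0
\qquad\mbox{for all }|\phi\rangle\in{\cal V}.
\ee
Equation~(\ref{eq:main}) yields our main result. {\em For every such
truncation, every coupling, and all PV parameters satisfying
(\ref{eq:null}) and (\ref{eq:mustar}), the equations (\ref{eq:Galerkin}) do
not contain $\zeta$. The eigenmasses, the wave functions, and the form
factors computed from them are exactly independent of $\zeta$.}

Bare parameters and PV couplings fixed by conditions on these quantities
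are then independent of $\zeta$ as well, in either the standard or the
sector-dependent parameterization. The result also covers the LFCC method.
If the cluster operator $T$ is built from the modes of ${\cal F}$, then
$e^T$ and $e^{-T^\dagger}$ preserve ${\cal F}$, and (\ref{eq:main}) applies
to every matrix element of $e^{-T}\Pminus e^T$ in ${\cal F}$.

In practice, the three scalar photons are replaced by one massless scalar
of negative metric with the vertex $\hat k\cdot{\cal J}/\mu_*$. Since
${\cal F}$ is invariant under $\Pminus_L$, removal of the truncation
recovers the complete Landau-gauge theory. If ${\cal V}$ contains every
sector of ${\cal F}$ that can be reached from the bare electron by $N$
vertices, an omitted time-ordered graph has at least $2N+2$ vertices. The
electron mass and the form factors at $q^+=0$ then agree with those of the
untruncated Landau-gauge Hamiltonian through order $\alpha^N$.

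The same algebra gives an exact formula for the gauge dependence of an
unprojected calculation. Take a truncation that treats the three scalar
flavors alike. Let $|\psi_\zeta\rangle$ be an unprojected eigenstate with
real mass $M_\zeta$, and let $|\psi\rangle$ be a projected one with mass $M$.
The latter is also an eigenstate of the truncated $\Pminus_L$, so that
(\ref{eq:GonF}) implies
\be
(M_\zeta^2-M^2)\langle\psi_\zeta|\psi\rangle
=\frac{P^+}{\zeta}\int\frac{d\ub{k}}{k^+}\,
 \langle\psi_\zeta|B^\dagger\left(\frac12{\cal J}^+-\mu_*c\right)|\psi\rangle .
\ee
The gauge dependence of the mass comes entirely from the failure of
$|\psi_\zeta\rangle$ to satisfy (\ref{eq:GB}).

Finally, the choice of flavor is forced. Suppose that the truncated space
contains the bare electron and the states with an electron and a scalar
photon $\sum_l g_l a_{l0}^\dagger/\mu_l$, where the $g_l$ may depend on
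$\ub{k}$ but not on $\zeta$. For the Hamiltonian matrix to be independent
of $\zeta$, both the emission element and the diagonal element of $G$ must
vanish. This requires
\be
\sum_l\eta_l\sqrt{\xi_l}\,g_l=0,\qquad \sum_l\eta_l|g_l|^2=0 .
\ee
With (\ref{eq:null}), these say that $(g_l)$ and $(\sqrt{\xi_l})$ are
orthogonal null vectors for a metric of signature $(+,-,+)$. Such vectors
are parallel. Thus either the scalar photon is $c^\dagger$, or there is
none. We will see that the second choice is singular for small $\mu_0$
already at order $\alpha$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dressed-electron eigenstate}
\label{sec:electron}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Eigenvalue problem}

We now adopt the truncation of \cite{CH}: one electron, at most one photon,
and one PV electron with $\beta_1=1$. All four polarizations of each flavor
are kept, and $s\geq0$ is arbitrary. By (\ref{eq:main}), the projected
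problem is obtained by setting $s=0$ in what follows. We work at $P^+=1$
and $\vec P_\perp=0$, and need only the range $0<M\leq m_0<m_1$, where no
principal values arise.

Let the photon have momentum $(y,\vec k_\perp)$ and squared mass $\nu$, and
let the fermion have flavor $j$ and momentum $p$. Define
\be
x=1-y,\qquad a_j=m_j+Mx,\qquad D_j(\nu)=m_j^2y+\nu x-M^2xy .
\ee
The energy denominator is $E=-[k_\perp^2+D_j(\nu)]/(xy)$. For any function
of $\nu$ we write
\be
\dd{F}\equiv\frac{F(\mu_l^2)-F(s\mu_l^2)}{\mu_l^2}.
\ee
Each sum over polarizations splits into a Feynman part, from $-g^{\mu\nu}$
at $\nu=\mu_l^2$, and a longitudinal part, in which the contribution of
$k^\mu k^\nu$ stands inside $\dd{\cdots}$.

We look for a solution whose bare-electron amplitudes are
\be \label{eq:z}
z_0=\kappa\,\frac{m_1-M}{m_1-m_0},\qquad z_1=\kappa\,\frac{m_0-M}{m_1-m_0}.
\ee
These obey $z_0-z_1=\kappa$ and $m_0z_0-m_1z_1=\kappa M$. The light-front
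spinor $u(P;m)$~\cite{LB} is a first-degree polynomial in $m$, so that
$\sum_i\eta_iz_iu(P;m_i)=\kappa u(P;M)$. With the measure
$dy\,d^2k_\perp/16\pi^3$, the two-body wave functions are then
\be \label{eq:wf}
C_{jl}^\lambda=e\kappa\sqrt{\xi_l}\,
\frac{\bar u(p;m_j)\,\gamma\cdot e_l^{(\lambda)}\,u(P;M)}{\sqrt{xy}\,E}.
\ee
As shown in Appendix~\ref{app:selfenergy}, the one-body equations become
\be \label{eq:onebody}
(M^2-m_i^2)z_i=\frac{\alpha}{4\pi}\kappa\left[(M+m_i)\sigma+\tau\right],
\ee
where
\bea
\sigma&=&\sumint\left\{-(4m_j-2Mx)\ln D_j(\mu_l^2)
   +(M-m_j)^2a_j\dd{\ln D_j}\right\} \label{eq:sigma}\\
&&+(m_1-m_0)(1-s)L, \nonumber\\
\tau&=&(m_0^2-m_1^2)(1-s)L, \label{eq:tau}
\eea
and
\be
L\equiv-\sum_l\eta_l\xi_l\ln\mu_l^2 .
\ee

The quantity $\tau$ multiplies $\gamma^+$ in the self-energy and violates
rotational symmetry.\footnote{In the notation of \cite{CH},
$\alpha\tau/4\pi=2e^2[J+\Delta J-M^2(I_0+\Delta I_0)]$. Appendix~A of that
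paper finds this to be zero for any $L$. The argument there subtracts two
divergent integrals after different changes of variable, and the finite
remainder (\ref{eq:tau}) is lost.} We remove it by requiring
\be \label{eq:L0}
L=0,\qquad\mbox{that is,}\qquad
\xi_2=\frac{\ln(\mu_1/\mu_0)}{\ln(\mu_2/\mu_1)},\quad \xi_1=1+\xi_2 .
\ee
This is also the form that the chiral constraint of \cite{CH} takes for
$m_1\rightarrow\infty$. It implies (\ref{eq:mustar}), because $1/\mu^2$ is a
strictly convex function of $\ln\mu^2$.

\subsection{Analytic solution}

With $\tau=0$ and (\ref{eq:z}), both equations (\ref{eq:onebody}) reduce to
\be \label{eq:eigen}
\frac{(M-m_0)(m_1-M)}{m_1-m_0}=\frac{\alpha}{4\pi}\sigma(M).
\ee
If $\sigma(m_0)=0$, then $M=m_0$ and $z_1=0$ is an exact solution for every
$\alpha$. We now show that the PV masses can be chosen to achieve this
while they all go to infinity.

Fix $s$, $\mu_0$, and $M=m_0$, and set $\mu_2=2\mu_1$. Define
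\be
\omega=\frac{\mu_0^2}{m_0^2},\qquad d=y^2+\omega x,\qquad
\rho=\frac{M}{m_1},\qquad w_l=\frac{\mu_l^2}{m_1^2},
\ee
and restrict $\mu_1$ to the window
\be \label{eq:window}
\rho^{3/2}\leq w_1\leq\rho^{1/2}.
\ee
For small $\rho$ this means $m_0\ll\mu_1\ll m_1$, and $\xi_2$ grows like
$\ln(1/\rho)$. Write $\sigma=\sigma_0+\sigma_1$ according to the flavor $j$.
Appendix~\ref{app:limits} shows that, as $\rho\rightarrow0$ and uniformly
in the window,
\bea
\sigma_0&\rightarrow&2m_0\int_0^1dy\,(1+y)\ln\frac{\omega x}{d}<0,
\label{eq:sigma0}\\
\sigma_1&=&3(3+s^2)\,\xi_2\,m_1w_1\ln(1/w_1)\,[1+o(1)]. \label{eq:sigma1}
\eea
At the lower end of the window $\sigma_1\rightarrow0$, and at the upper end
$\sigma_1\rightarrow+\infty$. Since $\sigma$ is continuous in $\mu_1$, for
every sufficiently large $m_1$ there is a $\mu_1$ in the window at which
$\sigma(m_0)=0$. We call any such choice of $\mu_1$ as a function of $m_1$
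an on-shell path. It depends on the gauge but not on $\alpha$.

The Feynman-gauge analog of $\sigma_1$ was identified in \cite{Chiral},
where the PV couplings were chosen to eliminate it. Here it serves as the
mass counterterm. The equality of constituent and dressed masses, which is
imposed in \cite{KMS} by a sector-dependent term, is obtained with the same
parameters in both sectors.

\subsection{Anomalous magnetic moment}

We use the same normalization condition and the same form of the
Brodsky--Drell formula~\cite{BD} as in \cite{CH}. The result of
Appendix~\ref{app:norm} is
\be \label{eq:ae}
a_e=\frac{\alpha}{2\pi}\kappa^2{\cal A},\qquad
\frac{1}{\kappa^2}=\frac{m_1+m_0-2M}{m_1-m_0}+\frac{\alpha}{4\pi}{\cal N},
\ee
where ${\cal N}=-\partial\sigma/\partial M$ and
\be \label{eq:A}
{\cal A}=M\sumint\left\{\frac{2xy[2m_j-M(1+x)]}{D_j(\mu_l^2)}
 +(M-m_j)^2y^2a_j\dd{1/D_j}\right\}.
\ee

This formula shows why a projection is needed at finite PV masses. At order
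$\alpha$ we have $M=m_0$ and $\kappa=1$, and the part of ${\cal A}$ that
depends on $s$ is
\be \label{eq:nogo}
m_0(m_1-m_0)^2\sum_l\frac{\eta_l\xi_l}{\mu_l^2}
\int_0^1dy\,\frac{y^2a_1}{D_1(s\mu_l^2)} .
\ee
It is positive at $s=0$, by (\ref{eq:mustar}), and it vanishes as
$s\rightarrow\infty$. Higher Fock sectors do not contribute at this order.
Therefore, at fixed finite PV parameters, no truncation that retains the
whole one-photon sector is exactly gauge independent. If the scalar photons
are instead all discarded, (\ref{eq:nogo}) is absent, and the remaining
longitudinal term diverges like $1/\mu_0^2$. This excludes the second choice
found at the end of Sec.~\ref{sec:general}.

On an on-shell path, the longitudinal terms with $j=0$ vanish identically
in both ${\cal A}$ and ${\cal N}$, because they carry a factor $M-m_0$.
Appendix~\ref{app:limits} shows that all the $j=1$ terms tend to zero, and
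that ${\cal A}$ and ${\cal N}$ approach
\bea
{\cal A}_\infty&=&\int_0^1dy\,\frac{2y^2x}{d}, \label{eq:Ainf}\\
{\cal N}_\infty&=&\int_0^1dy\,2y\left[\frac{y^2+2y-2}{d}
  +\ln\frac{\omega x}{d}\right], \label{eq:Ninf}
\eea
with errors ${\cal O}(\rho^{1/2}\ln^2\rho)$. Neither limit contains $s$.
This is our second result. {\em For every $\zeta>0$, and every $\alpha$ for
which $1+\alpha{\cal N}_\infty/4\pi>0$, the unprojected one-photon
calculation has the limit
\be \label{eq:final}
M=m_0,\qquad z_0^2=\frac{1}{1+\alpha{\cal N}_\infty/4\pi},\qquad
a_e=\frac{\alpha}{2\pi}\,\frac{{\cal A}_\infty}{1+\alpha{\cal N}_\infty/4\pi},
\ee
when all PV masses go to infinity along an on-shell path. The projected
calculation has the same limit.}

For small photon mass, ${\cal A}_\infty\rightarrow1$ and
${\cal N}_\infty=3\ln\omega+\frac92+o(1)$, so that the leading term is that
of Schwinger~\cite{Schwinger}. The ultraviolet logarithm in the normalization
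of \cite{BFHMPP,CH} is absent because $L=0$ is maintained in the limit. In
\cite{CH} the second PV photon is dropped as $\mu_2\rightarrow\infty$, which
discards the finite product $\xi_2\ln\mu_2^2$. The condition $L=0$ has a
simple meaning in the untruncated theory, where $L$ is the logarithm that
controls the gauge dependence of the wave-function renormalization~\cite{LKF}.

The logarithm of $\omega$ in ${\cal N}_\infty$ is the usual infrared
singularity of an on-shell wave function. In the projected problem it
disappears when $r\equiv M/m_0$ is less than one. Take $s=0$ and, at fixed
$r<1$, the limits $m_1\rightarrow\infty$, $\mu_1\rightarrow\infty$, and
$\omega\rightarrow0$, in that order. With $\ell\equiv-\ln(1-r^2)$,
Appendix~\ref{app:limits} gives
\bea
\frac{\sigma}{m_0}&=&3\ln\omega+3-\frac{3r}{2}-\frac{3(1-r^2)\ell}{r^2}+o(1),
\label{eq:sigmar}\\
{\cal N}&\rightarrow&\frac32-\frac{6(\ell-r^2)}{r^3},\qquad
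{\cal A}\rightarrow2-\frac1r+\frac{(1-r)^2\ell}{r^3}. \label{eq:NAr}
\eea
The projected normalization thus has neither an ultraviolet nor an infrared
divergence at fixed $r<1$. The photon mass enters the moment only through
the value of $r$ that solves (\ref{eq:eigen}). Without the projection,
${\cal N}$ contains an additional term $s\ln\omega$.

%%%%%%%%%%%%%%%%%
\section{Summary}
\label{sec:summary}
%%%%%%%%%%%%%%%%%

We have removed both sources of gauge-parameter dependence found in
\cite{CH}, the truncation and the flavor-changing current, by imposing the
gauge condition on the null photon field before truncating. The resulting
eigenvalue problem is exactly independent of $\zeta$ for any truncation,
coupling, and PV masses. It needs no new fields and has fewer photon states
than the original problem. For the one-photon truncation, we have also
obtained exact independence with no projection, together with a finite
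limit for infinite PV masses, as given in (\ref{eq:final}).

The scope of these results should be kept in mind. The general one rests on
a restriction of the state space, which selects the Landau-gauge values. It
does not restore every Ward identity, nor does it imply agreement with a
light-cone-gauge calculation at the same truncation. The removal of the PV
masses has been shown only for one photon. Equation~(\ref{eq:final}) still
requires a nonzero photon mass, and its $\alpha^2$ term is not the physical
two-loop coefficient, which involves sectors that have been omitted. The
projection applies directly to the two-photon truncation of
\cite{TwoPhoton}; whether its PV masses can also be removed is open.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Evaluation of the self-energy}
\label{app:selfenergy}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We drop the index $j$, write $k=|\vec k_\perp|$, and let
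$D'=\partial D/\partial y=m^2-\nu-M^2(1-2y)$. Direct expansion gives
\be \label{eq:ids}
m^2-M^2x^2=D+xD',\qquad mya=D+x\left[(M-m)a+D'\right].
\ee
The right-hand side of (\ref{eq:onebody}) is $\alpha\kappa/4\pi$ times
$\sum_{jl}\eta_j\eta_l\xi_l\int dy\,dk^2$ of the product of the absorption
and emission vertices, divided by $xyE=-(k^2+D)$. The flavor sums are always
performed before the integrations.

For the Feynman part, the product of vertices is
\be
\bar u(P;m_i)(2\gamma\cdot p-4m)u(P;M)
=(M+m_i)(2Mx-4m)+\frac{2}{x}(k^2+m^2-M^2x^2).
\ee
By (\ref{eq:ids}), the integrand is
\be \label{eq:Fint}
(M+m_i)\frac{4m-2Mx}{k^2+D}-\frac{2D'}{k^2+D}-\frac2x .
\ee
The last term cancels in the flavor sums, and the other two are then
absolutely integrable. The first gives the first term of (\ref{eq:sigma}).
For the second we use
\be \label{eq:total}
\int_0^1dy\,\frac{D'}{k^2+D}=\ln(k^2+m^2)-\ln(k^2+\nu).
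\ee
Each logarithm depends on only one of the two flavor indices and cancels in
the sum over the other.

For the longitudinal part, the Dirac equation and the spinor products of
\cite{LB} give the non-flip and flip components
\be \label{eq:vertex}
\sqrt{x}\,\bar u(p;m)\,\gamma_\mu k^\mu\,u(P;m')
=\Big((m'-m)(m+m'x)+x(M^2-m'^2-E),\;(m'-m)k\Big).
\ee
The flip component has a mass-independent phase, which cancels in products.
The right-hand side is of first degree in $m'$, with slope $(my,k)$. We write
the absorption vertex as its value at $m'=-M$ plus $M+m_i$ times this slope,
and multiply by the emission vertex at $m'=M$. By (\ref{eq:ids}), the
integrand is
\be \label{eq:Lint}
-(M+m_i)(M-m)\frac{(M-m)a+D'}{k^2+D}-(m^2-M^2)\frac{D'}{k^2+D}-\frac{\nu}{y^2},
\ee
plus terms independent of $\nu$, which drop out of $\dd{\cdots}$. Terms linear
in $\nu$ cancel in the sum over $l$, because $\dd{\nu}=1-s$. This removes the
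last term of (\ref{eq:Lint}) and the $1/k^2$ tails of the others, and leaves
an absolutely integrable expression.

The $k^2$ integral of the first term gives the second term of
(\ref{eq:sigma}) and a remainder $(M-m)\dd{\int dy\,D'\ln D}$. Because
$D=\nu$ at $y=0$ and $D=m^2$ at $y=1$, the remainder sums to
\be
\sum_{jl}\eta_j\eta_l\xi_l(M-m_j)\dd{\nu-\nu\ln\nu}=(m_1-m_0)(1-s)L,
\ee
which completes (\ref{eq:sigma}). By (\ref{eq:total}), the second term of
(\ref{eq:Lint}) gives
\be
\tau=(m_0^2-m_1^2)\int_0^\infty dk^2\sum_l\frac{\eta_l\xi_l}{\mu_l^2}
\ln\frac{k^2+\mu_l^2}{k^2+s\mu_l^2}=(m_0^2-m_1^2)(1-s)L .
\ee

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Evaluation of the normalization and the moment}
\label{app:norm}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The normalization condition is $1=z_0^2-z_1^2+\alpha\kappa^2{\cal N}/4\pi$,
where the last term is the norm of (\ref{eq:wf}). The amplitudes (\ref{eq:z})
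give the first term of $1/\kappa^2$ in (\ref{eq:ae}). The Feynman part of the
integrand of ${\cal N}$ is
\be
\frac{2y(k^2+m^2+M^2x^2-4Mmx)}{(k^2+D)^2}.
\ee
By (\ref{eq:vertex}), the longitudinal part is the square of the
two-component amplitude
\be
-\frac{\sqrt{y}\,(M-m)}{k^2+D}\,(a,k)-\frac{1}{\sqrt y}\,(1,0).
\ee
Integration over $k^2$ yields
\bea \label{eq:N}
{\cal N}&=&\sumint\left\{2y\left[\frac{m^2+M^2x^2-4Mmx}{D}-\ln D\right]_{\nu=\mu_l^2}
\right. \\
&&\left.\rule{0.6in}{0in}
 +(M-m)^2y\,\dd{a^2/D-\ln D}-2(M-m)a\,\dd{\ln D}\right\}. \nonumber
\eea
On adding the derivative of (\ref{eq:sigma}), we find
\be
{\cal N}+\frac{\partial\sigma}{\partial M}
=\sumint\left\{2I(\mu_l^2)+(M-m)^2\dd{I}\right\},
\ee
where, by (\ref{eq:ids}),
\be
I\equiv\frac{y(m^2-M^2x^2)}{D}+(1-2y)\ln D
=y+\frac{\partial}{\partial y}(xy\ln D).
\ee
The integral of $I$ is $\frac12$ for every $\nu$ and cancels. Hence
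${\cal N}=-\partial\sigma/\partial M$.

For the moment we use Eqs.~(B5) and (B6) of \cite{CH}, which hold for
arbitrary $z_i$. With $\sum_i\eta_iz_i=\kappa$ and
$\sum_i\eta_im_iz_i=\kappa M$, they read $a_e=\alpha\kappa^2{\cal A}/2\pi$, with
\be
{\cal A}=M\sumint\,xy\left\{\frac{2[2m-M(1+x)]}{D}
-(s-1)(M-m)\frac{\tilde D-mMy^2-s\mu_l^2x}{D\tilde D}\right\},
\ee
$D=D(\mu_l^2)$, and $\tilde D=D(s\mu_l^2)$. The last numerator equals
$y(m-M)a$, and $\dd{1/D}=(s-1)x/(D\tilde D)$. This gives (\ref{eq:A}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The limit of infinite PV masses}
\label{app:limits}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout this Appendix $L=0$, so that the sum $\sum_l\eta_l\xi_l$ removes
any constant and any multiple of $\ln\mu_l^2$. Error bounds are for fixed $s$.

Consider first $j=1$. With $w=\nu/m_1^2$, we have
\be
D_1=m_1^2x(w+t),\qquad t=\frac{y}{x}-\rho^2y,\qquad
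\frac{dy}{dt}=\frac{x^2}{1-\rho^2x^2},
\ee
and $t$ increases from $0$ to $\infty$. Let $\phi(t)$ be twice continuously
differentiable and ${\cal O}(1/t)$ at infinity. Then, for small $w$,
\be \label{eq:S}
S(w)\equiv\int_0^\infty\frac{\phi(t)\,dt}{w+t}
=-[\phi(0)-\phi'(0)w]\ln w+c_0+c_1w+{\cal O}(w^2\ln w).
\ee
To see this, write $\phi=\phi(0)+\phi'(0)t+t^2\chi(t)$ on $[0,1]$, with $\chi$
bounded. The first two terms can be integrated exactly, and in the third we
use $t^2/(w+t)=t-w+w^2/(w+t)$. On $[1,\infty)$ the integrand can be expanded
in $w$. For a polynomial $q(y)$, the function
$h(w)=\int_0^1dy\,q\ln(w+t)$ has the derivative (\ref{eq:S}) with
$\phi=q\,dy/dt$. Thus
\be \label{eq:h}
h(w)=h(0)-\phi(0)w\ln w+[\phi(0)+c_0]w+\frac12\phi'(0)w^2\ln w+{\cal O}(w^2).
\ee
The weights $\phi$ used below, and their derivatives with respect to $\rho$,
satisfy the hypotheses uniformly for $\rho\leq\frac12$.

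From (\ref{eq:sigma}),
\be
\sigma_1=m_1\sum_l\eta_l\xi_l\left\{h_F(w_l)
 -(1-\rho)^2\frac{h_L(w_l)-h_L(sw_l)}{w_l}\right\},
\ee
where $h_F$ has $q=4-2\rho x$ and $h_L$ has $q=1+\rho x$. For $h_F$ we have
$\phi(0)=4+{\cal O}(\rho)$, and for $h_L$ we have $\phi'(0)=-2+{\cal O}(\rho)$.
The constants and the multiples of $\ln w_l$ cancel, and (\ref{eq:h}) leaves
\be
\sigma_1=m_1[3+s^2+{\cal O}(\rho)]\sum_l\eta_l\xi_lw_l\ln\frac{1}{w_l}
 +{\cal O}(m_1\xi_1w_2).
\ee
In the window (\ref{eq:window}) we have $w_2=4w_1$, $w_0/w_1\rightarrow0$, and
$\xi_2\rightarrow\infty$. The sum is therefore
$3\xi_2w_1\ln(1/w_1)[1+o(1)]$, which proves (\ref{eq:sigma1}).

The $j=1$ part of ${\cal N}$ is $-\partial(\sigma_1/m_1)/\partial\rho$. The
same expansion shows that it is ${\cal O}(\xi_1w_2\ln w_2)$. The $j=1$ part
of ${\cal A}$ is
\be
-\rho\sum_l\eta_l\xi_l\left\{S_F(w_l)
 +(1-\rho)^2\frac{S_L(w_l)-S_L(sw_l)}{w_l}\right\}.
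\ee
Here $S_F$ has $\phi=2y[2-\rho(1+x)]\,dy/dt$, for which $\phi(0)=0$, and $S_L$
has $\phi=(y^2/x)(1+\rho x)\,dy/dt$, for which $\phi(0)=\phi'(0)=0$. By
(\ref{eq:S}), this part obeys the same bound. In the window, the bound is
${\cal O}(\rho^{1/2}\ln^2\rho)$.

Next consider $j=0$ at $M=m_0$. Only the Feynman terms are present, and
$D_0=m_0^2y^2+\mu_l^2x$. For $l=1,2$, the integrals
\be
\int_0^1dy\,\frac{m_0^2}{D_0}\qquad\mbox{and}\qquad
\int_0^1dy\,\ln\frac{D_0}{\mu_l^2x}
\ee
have nonnegative integrands and are
${\cal O}[(m_0^2/\mu_l^2)\ln(\mu_l^2/m_0^2)]$. After multiplication by $\xi_l$
they are again ${\cal O}(\rho^{1/2}\ln^2\rho)$. To this accuracy the PV
photons contribute only through
\be \label{eq:PVlog}
\sum_{l=1}^2\eta_l\xi_l\ln(\mu_l^2x)=-\ln(\mu_0^2x).
\ee
Substitution into (\ref{eq:sigma}), (\ref{eq:A}), and (\ref{eq:N}) gives
(\ref{eq:sigma0}), (\ref{eq:Ainf}), and (\ref{eq:Ninf}).

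Finally, let $r<1$ and $s=0$. The $j=1$ terms vanish as $m_1\rightarrow\infty$,
by the estimates above. The longitudinal PV-photon terms with $j=0$ are
${\cal O}(\xi_l\mu_l^{-2}\ln\mu_l)$, and (\ref{eq:PVlog}) still applies to the
Feynman terms. For $\omega\rightarrow0$, the Feynman part of $\sigma/m_0$ becomes
\bea
\lefteqn{\int_0^1dy\,(4-2rx)\ln\frac{\omega x}{y(1-r^2x)}}&& \\
&&=(4-r)\ln\omega+4-\frac{3r}{2}-\frac1r-\frac{4(1-r^2)\ell}{r^2}
 +\frac{(1-r^4)\ell}{r^3}. \nonumber
\eea
The longitudinal part is $(1-r)^2[h_L(\omega)-h_L(0)]/\omega$, with $\rho$
replaced by $r$. For this function, $\phi(0)=1/(1-r)$ and
\be
c_0=-\frac{\ell}{1-r}+\int_0^1\frac{dy}{y}
 \left[\frac{x(1+rx)}{1-r^2x}-\frac{1}{1-r}\right]
=\frac1r-\frac{(1+r^3)\ell}{r^3(1-r)} .
\ee
By (\ref{eq:h}), the longitudinal part is
$(1-r)[-\ln\omega+1/r-(1+r^3)\ell/r^3]+o(1)$. The sum of the two parts is
(\ref{eq:sigmar}). The remainders are analytic in $r$ and vanish locally
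uniformly for $|r|<1$, so that ${\cal N}$ follows by differentiation. For
general $s$, the longitudinal logarithm has a factor $1-s$, which adds
$s\ln\omega$ to ${\cal N}$. In the same limits, (\ref{eq:A}) at $s=0$ becomes
\be
{\cal A}=\int_0^1dx\left\{\frac{2rx[2-r(1+x)]}{1-r^2x}
 -\frac{r(1-r)^2x(1+rx)}{(1-r^2x)^2}\right\},
\ee
and the integral has the value given in (\ref{eq:NAr}).

\end{document}
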